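# Gaussian bounds for homogeneous sums of squares from a three-point inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Biagi–Bramanti theorem: the heat kernel of a homogeneous Hörmander sum of squares satisfies global two-sided Gaussian bounds, and its derivatives of every order satisfy Gaussian upper bounds. The kernel is by definition a fibre integral of a heat kernel on a Carnot group. We show that the fibre integral of a Gaussian satisfies a three-point inequality, which follows from the triangle inequality. Integrating it in one variable gives the upper bound, and integrating it in another gives the lower bound. The estimates needed on the group are also proved. No volume estimate, Harnack or Poincaré inequality, or earlier heat kernel bound is assumed.

## 1. Introduction

Let $\delta_\lambda x=(\lambda^{\sigma_1}x_1,\dots,\lambda^{\sigma_n}x_n)$, with integers $1=\sigma_1\le\dots\le\sigma_n$. Let $X_1,\dots,X_m$ be linearly independent smooth vector fields on $\mathbb R^n$. Assume that they satisfy Hörmander's rank condition at $0$ and are homogeneous of degree one:
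$$X_j(f\circ\delta_\lambda)=\lambda\,(X_jf)\circ\delta_\lambda .$$
The control distance $d(x,y)$ is the infimum of those $r$ for which $x$ and $y$ are joined by an absolutely continuous path $\eta:[0,1]\to\mathbb R^n$ with $\eta'=\sum a_jX_j(\eta)$ and $|a_j|\le r$. Write $B(x,r)$ for the open ball and $V(x,r)$ for its Lebesgue measure. Let $\gamma(t,x,y)$ be the global heat kernel of $\sum X_j^2-\partial_t$, defined in (1) below.

**Theorem** (Biagi–Bramanti [4, Theorem 2.4]).

(i) *There is $C>1$ such that, for all $x,y\in\mathbb R^n$ and $t>0$,*
$$\frac{1}{C\,V(x,\sqrt t)}\,e^{-Cd(x,y)^2/t}\le\gamma(t,x,y)\le\frac{C}{V(x,\sqrt t)}\,e^{-d(x,y)^2/(Ct)} .$$

(ii) *For all integers $k,r\ge0$ there is $C>0$ such that*
$$|\partial_t^kY_1\cdots Y_r\gamma(t,x,y)|\le\frac{C\,t^{-k-r/2}}{V(x,\sqrt t)}\,e^{-d(x,y)^2/(Ct)}$$
*for all $x,y\in\mathbb R^n$, $t>0$ and $Y_1,\dots,Y_r\in\{X_1^x,\dots,X_m^x,X_1^y,\dots,X_m^y\}$.*

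### Previous proofs

Local bounds of this form for general Hörmander systems are due to Jerison and Sánchez-Calle [13]. For global bounds on nilpotent and Carnot groups see [16] and [5]. Heat kernels on homogeneous spaces were studied by Maheux [14]. In the present setting we know of three proofs.

* Biagi and Bramanti [4] prove the full theorem. They start from the Gaussian bounds on Carnot groups [5] and the representation formulas for derivatives in [3]. They also use global versions of the Nagel–Stein–Wainger volume theorem and of Sánchez-Calle's estimate for fibres of lifted balls.
* Dziubański and Sikora [6] prove (i) for a larger class of operators. They start from Gaussian and gradient bounds on a group, pass to the Poisson kernel by subordination, and deduce a Harnack inequality and volume doubling. They finish by citing general theorems that turn on-diagonal and gradient bounds into two-sided Gaussian bounds.
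* Baudoin and Yang [1, Proposition 8.7 and Theorem A] obtain (i) and the first-order spatial case of (ii) from a Li–Yau inequality. That inequality rests on interior estimates of Danielli and Garofalo.

### What is new

The theorem is known; the contribution is the proof. Its main step is inequality (4), which replaces all the ball geometry used in [4].

| Ingredient in [4] | Replacement here |
|---|---|
| Nagel–Stein–Wainger theorem, doubling, fibre-volume theorem, dyadic sums, near and far cases | Inequality (4), integrated twice |
| Gaussian bounds on Carnot groups (quoted) | Proved by one barrier, dilation and convolution |
| Three representation formulas (quoted), and estimates along non-invariant fields | One change of variables, Lemma 2(b) |

We quote only the existence of the two objects that define $\gamma$, namely (A) and (B) below, and textbook facts on Lie groups and control distances. Neither (A) nor (B) contains an estimate, and the appendix gives a short proof of (A).

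Several ideas are borrowed. The measure-preserving group action is used in [6], as is the classical device of averaging a pointwise comparison over a ball. Using dilations to improve exponential decay to Gaussian decay follows Hebisch [12]. The chaining argument in Section 4 is the classical one; see [8].

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. The kernel and the group action

**(A) The lift** ([10], [2]). There is a Carnot group $G$ on $\mathbb R^n\times\mathbb R^p$, $p\ge0$, with identity $0$ and diagonal dilations $D_\lambda$ extending $\delta_\lambda$. Its Lie algebra is generated by left-invariant fields $Z_1,\dots,Z_m$, homogeneous of degree one, such that
$$Z_j(f\circ\pi)=(X_jf)\circ\pi,\qquad \pi(x,\xi)=x .$$
Lebesgue measure on $G$ is invariant under left and right translations and under inversion. We write $\lambda^Q$ for the Jacobian of $D_\lambda$, and $L=\sum Z_j^2$.

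**(B) The heat kernel of $G$** (Folland [9, §3]; see also [11, Ch. 1] and [5]). The heat kernel $h(t,g)=h_t(g)$ is smooth on $(\mathbb R\times G)\setminus\{(0,0)\}$. On this set it solves $\partial_th=Lh$, and it vanishes for $t\le0$. Each $h_t$ with $t>0$ is a probability density, and for $s,t,\lambda>0$,
$$h_t(g^{-1})=h_t(g),\qquad h_{s+t}=h_s*h_t,\qquad h_{\lambda^2t}(D_\lambda g)=\lambda^{-Q}h_t(g).$$
Here $F*H(g)=\int_G F(a)H(a^{-1}g)\,da$.

As in [3, 4], the kernel $\gamma$ is defined by
$$\gamma(t,x,y)=K_{h_t}(x,y),\qquad\text{where}\quad K_F(x,y)=\int_{\mathbb R^p}F\big((y,0)^{-1}(x,\xi)\big)\,d\xi. \tag{1}$$
If $p=0$ there is no integration. The proof covers this case too.

Let $|g|$ be the control distance from $0$ to $g$ for the fields $Z_j$. By the Chow–Rashevskii theorem it is finite and continuous. It is positive for $g\ne0$ and satisfies $|g^{-1}|=|g|$, $|ga|\le|g|+|a|$ and $|D_\lambda g|=\lambda|g|$. In particular,
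$$|ga|^2\ge\tfrac12|g|^2-|a|^2. \tag{2}$$

We also use the gauge $\rho(g)=\big(\sum_i g_i^{2\ell/\nu_i}\big)^{1/(2\ell)}$, where the integers $\nu_i$ are the exponents of $D_\lambda$ and $\ell$ is their product. It is smooth away from $0$ and homogeneous of degree one. Since $\{\rho=1\}$ is compact, $c\rho(g)\le|g|\le C\rho(g)$.

**Lemma 1.** *The formula $x\cdot g=\pi((x,0)g)$ defines a right action of $G$ on $\mathbb R^n$ that preserves Lebesgue measure. The flow of $X_j$ is $x\mapsto x\cdot\exp(sZ_j)$, and*
$$d(x,y)=\min\{|g|:\ x\cdot g=y\}. \tag{3}$$

*Proof.* Bounded controls $a_j$ determine a path $\eta:[0,1]\to G$ with $\eta(0)=0$ and $\eta'=\sum a_jZ_j(\eta)$; left invariance rules out blow-up. Every $g$ is the endpoint of such a path. For $u\in G$, the path $\pi(u\eta(s))$ starts at $\pi(u)$ and solves the equation for the $X_j$ with the same controls.

By uniqueness for this equation, $\pi(ug)$ depends only on $\pi(u)$ and $g$. Thus $\pi(ug)=\pi(u)\cdot g$, and we have an action. Uniqueness also shows that the controlled paths from $x$ are exactly the paths $x\cdot\eta(s)$. This gives the flow of $X_j$ and (3). The minimum is attained because closed balls in $G$ are compact.

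Finally, $\operatorname{div}X_j$ is smooth and homogeneous of degree $-1$, hence zero. So the elements $\exp(sZ_j)$ preserve Lebesgue measure, and they generate $G$. ∎

## 3. The three-point inequality

Let $\mathcal G$ be the class of continuous functions $F$ on $G$ with $|F(g)|\le Ce^{-c|g|^2}$ for some $c,C>0$. It is stable under inversion and, by (2), under translations on either side. For $F\in\mathcal G$ and $y$ in a bounded set, the integrand defining $K_F$ has an integrable majorant $Ce^{-c\rho(0,\xi)^2}$. Hence $K_F$ is continuous.

The point $g=(y,0)^{-1}(x,\xi)$ satisfies $y\cdot g=x$. So $K_F(x,y)$ involves only the values of $F$ on the fibre $\{g:\ y\cdot g=x\}$.

**Lemma 2.** *Let $F\in\mathcal G$.*

(a) *For every bounded Borel function $\varphi$ on $\mathbb R^n$,*
$$\int_{\mathbb R^n} K_F(x,y)\varphi(x)\,dx=\int_G F(g)\varphi(y\cdot g)\,dg .$$

(b) *If $a,b\in G$ and $H(g)=F(b^{-1}ga)$, then $K_F(x\cdot a,\,y\cdot b)=K_H(x,y)$.*

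(c) *If $F(g^{-1})=F(g)$ for all $g$, then $K_F(x,y)=K_F(y,x)$.*

*Proof.* For (a), substitute $g=(y,0)^{-1}(x,\xi)$.

For (b), use (a) and the invariance of the two measures:
$$\begin{aligned}\int K_H(x,y)\varphi(x)\,dx&=\int F(g)\,\varphi(y\cdot bga^{-1})\,dg\\&=\int K_F(x,y\cdot b)\,\varphi(x\cdot a^{-1})\,dx=\int K_F(x\cdot a,y\cdot b)\,\varphi(x)\,dx .\end{aligned}$$
The kernels are continuous, so they agree everywhere.

For (c), take $\varphi,\psi\in C_c(\mathbb R^n)$. By (a),
$$\iint K_F(x,y)\varphi(x)\psi(y)\,dx\,dy=\iint F(g)\varphi(y\cdot g)\psi(y)\,dy\,dg .$$
Replacing $y$ by $y\cdot g^{-1}$, and then $g$ by $g^{-1}$, interchanges $\varphi$ and $\psi$. ∎

Now consider the model Gaussian and its fibre integral:
$$E_t(g)=t^{-Q/2}e^{-|g|^2/t},\qquad \Phi_t=K_{E_t}.$$

**Proposition 3.** *For all $x,y,z\in\mathbb R^n$ and $t>0$,*
$$\Phi_t(z,y)\le 2^Q\exp\Big(\frac{d(x,z)^2-d(y,z)^2}{2t}\Big)\,\Phi_{4t}(x,y). \tag{4}$$
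*Consequently,*
$$\Phi_t(x,y)\le\frac{C\,e^{-d(x,y)^2/(2t)}}{V(x,\sqrt t)},\qquad\quad \Phi_{4t}(x,y)\ge\frac{c\,e^{-d(x,y)^2/t}}{V(x,\sqrt t)} . \tag{5}$$

*Proof.* By (3), choose $a$ with $x\cdot a=z$ and $|a|=d(x,z)$. If $y\cdot g=x$, then $y\cdot ga=z$, so $|ga|^2\ge d(y,z)^2$. Averaging this inequality with (2) gives
$$|ga|^2\ge\tfrac14|g|^2+\tfrac12\big(d(y,z)^2-d(x,z)^2\big).$$
By Lemma 2(b), $\Phi_t(z,y)=K_H(x,y)$ with $H(g)=E_t(ga)$. The last display bounds $H$ on the fibre $\{g:\ y\cdot g=x\}$, and (4) follows.

*Upper bound.* Integrate (4) over $x\in B(z,\sqrt t)$. Lemma 2(a) and scaling give $\int\Phi_{4t}(x,y)\,dx=\int_GE_1<\infty$. Hence
$$V(z,\sqrt t)\,\Phi_t(z,y)\le2^Qe^{1/2}\,e^{-d(y,z)^2/(2t)}\int_GE_1 .$$

*Lower bound.* Integrate (4) over $z\in B(y,\sqrt t)$. On this ball, $d(x,z)^2-d(y,z)^2\le2d(x,y)^2+t$. The ball contains $y\cdot g$ whenever $|g|<\sqrt t$, so Lemma 2(a) and scaling give
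$$\int_{|g|<1}E_1\le\int_{B(y,\sqrt t)}\Phi_t(z,y)\,dz\le2^Qe^{1/2}\,e^{d(x,y)^2/t}\,V(y,\sqrt t)\,\Phi_{4t}(x,y).$$
Finally, interchange $x$ and $y$ by Lemma 2(c). ∎

## 4. The heat kernel on the group

Define right-invariant fields by
$$R_jF(g)=\frac{d}{ds}\Big|_{s=0}F(\exp(-sZ_j)\,g).$$
They commute with every $Z_i$ and are homogeneous of degree one. Inversion interchanges $Z_j$ and $R_j$.

A *word of length $r\ge0$* is a product $W$ of $r$ of the fields $Z_j,R_j$. By (B),
$$(Wh)(\lambda^2t,D_\lambda g)=\lambda^{-Q-r}\,(Wh)(t,g). \tag{6}$$

The next proposition is known (see [5, 16] and [4, §5]). We prove it directly from (B).

**Proposition 4.** *For every word $W$ we have $Wh_1\in\mathcal G$. Moreover, $h_1(g)\ge ce^{-C|g|^2}$.*

*Proof.* **Step 1: words in the $R_j$ only.** Let $W$ be such a word, of length $r$. Put $u=Wh$ and $\alpha=Q+r$. Away from $(0,0)$, the function $u$ is smooth, solves $\partial_tu=Lu$, and vanishes at $t=0$. It is bounded on the compact set $\{t\ge0,\ \sqrt t+\rho=1\}$. So by (6) there is $M>0$ with
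$$|u(t,g)|\le M\rho(g)^{-\alpha}\qquad(t\ge0,\ g\neq0).$$

The functions $Z_j\rho$ and $L\rho$ are homogeneous of degrees $0$ and $-1$. We can therefore fix $A>0$ with $A>\sum(Z_j\rho)^2-L\rho$ on $\{\rho\ge1\}$. On this set the barrier $w=Me^{1+At-\rho}$ satisfies $(\partial_t-L)w>0$.

We claim that $|u|\le w$ on $[0,T]\times\{\rho\ge1\}$ for every $T$. The function $v=\pm u-w$ is nonpositive where $t=0$ or $\rho=1$, and it tends to $0$ uniformly as $\rho\to\infty$. If it were positive somewhere, it would attain its maximum at a point with $t>0$ and $\rho>1$. There $\partial_tv\ge0$ and $Z_j^2v\le0$ for all $j$. This contradicts $(\partial_t-L)v<0$ and proves the claim.

By (6), whenever $\lambda\rho(g)\ge1$,
$$|u(1,g)|=\lambda^\alpha|u(\lambda^2,D_\lambda g)|\le M\lambda^\alpha e^{1+A\lambda^2-\lambda\rho(g)} .$$
For $\rho(g)^2\ge2A$ we may take $\lambda=\rho(g)/(2A)$, which gives
$$|u(1,g)|\le C\rho(g)^\alpha e^{-\rho(g)^2/(4A)}.$$
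Since $u(1,\cdot)$ is continuous, it belongs to $\mathcal G$.

**Step 2: general words.** Write $W=W'W''$, where $W'$ is a word in the $R_j$ and $W''$ is a word in the $Z_j$. Step 1 and (6) give $W'h_{1/2}\in\mathcal G$ for every such $W'$. Since $h_{1/2}$ is invariant under inversion, also $W''h_{1/2}\in\mathcal G$ for every such $W''$. We may thus differentiate $h_1=h_{1/2}*h_{1/2}$ under the integral sign:
$$Wh_1=(W'h_{1/2})*(W''h_{1/2}).$$
The class $\mathcal G$ is closed under convolution, because $|a|^2+|a^{-1}g|^2\ge\frac12|a|^2+\frac14|g|^2$. Hence $Wh_1\in\mathcal G$.

**Step 3: the lower bound.** Since $h_1(0)=\int h_{1/2}^2>0$, there are $b,\varepsilon>0$ with $h_1\ge b$ on $\{|g|<3\varepsilon\}$. Let $\omega>0$ be the measure of $\{|g|<\varepsilon\}$.

Suppose that $N\ge1$ is an integer and $|g|<N\varepsilon$. Cutting a path into $N$ equal pieces gives points $0=g_0,g_1,\dots,g_N=g$ with $|g_{i-1}^{-1}g_i|<\varepsilon$. In the formula
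$$h_N(g)=\int_{G^{N-1}}\prod_{i=1}^Nh_1(v_{i-1}^{-1}v_i)\,dv_1\cdots dv_{N-1}\qquad(v_0=0,\ v_N=g),$$
restrict each $v_i$ to $|g_i^{-1}v_i|<\varepsilon$. This gives $h_N(g)\ge b^N\omega^{N-1}\ge e^{-CN}$.

For arbitrary $g$, take $N=\lfloor|g|^2/\varepsilon^2\rfloor+1$. Then $|D_{\sqrt N}\,g|<N\varepsilon$, so
$$h_1(g)=N^{Q/2}h_N(D_{\sqrt N}\,g)\ge e^{-CN}\ge e^{-C}e^{-C|g|^2/\varepsilon^2}.\qquad ∎$$

## 5. Proof of the Theorem

**Lower bound.** By Proposition 4 and (6), there is $\theta\in(0,1]$ such that $h_t\ge cE_{4\theta t}$ for all $t>0$. By (5) and $V(x,\sqrt{\theta t})\le V(x,\sqrt t)$,
$$\gamma(t,x,y)\ge c\,\Phi_{4\theta t}(x,y)\ge\frac{c\,e^{-d(x,y)^2/(\theta t)}}{V(x,\sqrt t)} .$$

**Upper bounds.** Let $F=Wh_t$ for a word $W$. Differentiate Lemma 2(b) along $a=\exp(sZ_j)$, or along $b=\exp(sZ_j)$. Together with $\partial_th=Lh$, this gives
$$X_j^xK_F=K_{Z_jF},\qquad X_j^yK_F=K_{R_jF},\qquad \partial_tK_{Wh_t}=K_{WLh_t}.$$
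Differentiation under the integral sign is legitimate. Indeed, by Proposition 4 and (6), the differentiated integrands have a majorant $Ce^{-c\rho(0,\xi)^2}$, locally uniformly in $s$ and in $t>0$.

By induction,
$$\partial_t^kY_1\cdots Y_r\gamma(t,x,y)=K_{W_1\cdots W_rL^kh_t}(x,y),$$
where $W_i=Z_j$ if $Y_i=X_j^x$, and $W_i=R_j$ if $Y_i=X_j^y$.

The operator $W_1\cdots W_rL^k$ is a sum of $m^k$ words of length $r+2k$, and there are finitely many words of that length. So Proposition 4 and (6) give $C>0$ and $\beta\ge1$, independent of $t$ and of the choice of the $Y_i$, such that
$$|W_1\cdots W_rL^kh_t|\le C\,t^{-k-r/2}E_{\beta t}.$$
By (5) and $V(x,\sqrt{\beta t})\ge V(x,\sqrt t)$,
$$|\partial_t^kY_1\cdots Y_r\gamma(t,x,y)|\le C\,t^{-k-r/2}\,\Phi_{\beta t}(x,y)\le\frac{C\,t^{-k-r/2}}{V(x,\sqrt t)}\,e^{-d(x,y)^2/(2\beta t)} .$$
This is (ii). The case $k=r=0$ is the upper bound in (i). ∎

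**Remark.** Volume doubling, which is an input in [4], is a consequence here. By Lemma 2, $\int\gamma(t,x,y)\,dy=1$. Integrating the lower bound in (i) over $B(x,2\sqrt t)$ therefore gives $V(x,2\sqrt t)\le Ce^{4C}V(x,\sqrt t)$. For the general fact that doubling passes from a group to its quotients, see [7, §2].

## Appendix. A short construction of the lift

The proof above applies to any lift as in (A), in particular to the one used in [4]. For completeness we construct one, following the idea of Folland [10].

Suppose a smooth vector field is homogeneous of degree $k\ge1$. Its $i$-th coefficient is then a $\delta_\lambda$-homogeneous polynomial of degree $\sigma_i-k$. This coefficient vanishes if $k>\sigma_i$, and it involves only variables $x_l$ with $\sigma_l<\sigma_i$. Hence $\mathfrak g=\operatorname{Lie}(X_1,\dots,X_m)$ is a finite-dimensional stratified Lie algebra. Its elements are complete, since their flow equations are triangular.

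Let $G$ be the simply connected group with Lie algebra $\mathfrak g$, let $D_\lambda$ be its dilations, and let $Z_j$ be the left-invariant field corresponding to $X_j$. The Lie–Palais theorem [15] states that a finite-dimensional Lie algebra of complete vector fields integrates to a smooth right action of its simply connected group. Let $\pi(g)$ be the image of $0\in\mathbb R^n$ under $g$. Then $Z_j(f\circ\pi)=(X_jf)\circ\pi$.

The identity $\delta_\lambda(x\cdot g)=(\delta_\lambda x)\cdot D_\lambda g$ holds for $g=\exp(sZ_j)$ by homogeneity, and hence for all $g$. Thus $\pi\circ D_\lambda=\delta_\lambda\circ\pi$.

The differential of $\pi$ at the identity is $Y\mapsto Y(0)$, which is onto by Hörmander's condition. So we can select $p=\dim G-n$ of the graded exponential coordinates, say $\xi=(\xi_1,\dots,\xi_p)$, such that $\Theta=(\pi,\xi)$ is a local diffeomorphism at the identity. The map $\Theta$ intertwines $D_\lambda$ with diagonal dilations of $\mathbb R^n\times\mathbb R^p$. Both families contract every point to the origin as $\lambda\to0$, so $\Theta$ is a global diffeomorphism.

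Use $\Theta$ as coordinates on $G$. In these coordinates the $Z_j$ are homogeneous of degree one, hence divergence-free. Lebesgue measure is therefore a right Haar measure. Since nilpotent groups are unimodular, it is also invariant under left translations and inversion. This proves (A). ∎
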